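\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\A}{\mathfrak A_{n,m}}
\newcommand{\D}{\mathfrak D_{n,m}}
\newcommand{\C}{\mathbb C}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}

\title[Projective covers and deformed CMS eigenspaces]{Projective covers and deformed quantum Calogero--Moser eigenspaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the symmetric pair $\g=\mathfrak{gl}(n,2m)$, $\fk=\mathfrak{osp}(n,2m)$, Sergeev and Veselov identified the finite dimensional generalised eigenspaces of the deformed Calogero--Moser integrals with the spaces of $\fk$-invariant functionals on certain projective $\g$-modules. We give a short proof of their theorem. It rests on two facts: zonal functions can be multiplied, and the projective module in question represents the functor of $\fk$-invariants.
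\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The radial parts of invariant differential operators on a symmetric space are conjugate to the integrals of a quantum Calogero--Moser--Sutherland (CMS) system, see Olshanetsky and Perelomov \cite{OP}. For symmetric superspaces one obtains instead the deformed CMS systems, which go back to Chalykh, Feigin and Veselov \cite{CFV}. This link was found by Sergeev \cite{Ser} and developed in \cite{SV0}.

In the super case the integrals can have Jordan blocks. Sergeev and Veselov \cite{SV} explained them by means of projective modules for the pair
$$
\g=\mathfrak{gl}(n,2m),\qquad \fk=\mathfrak{osp}(n,2m).
$$
Here the algebra $\D$ of deformed CMS integrals with parameter $k=-\frac12$ is a quotient of the centre $Z(\g)$ of $U(\g)$. It acts on the algebra $\A$ of Laurent quasi-invariants, which are functions on a torus $T$. A finite dimensional $\g$-module $M$ is called {\it spherical} if its space of invariants $M^{\fk}$ is non-zero. An irreducible spherical module is {\it spherically typical} if no other irreducible spherical module has the same central character. The precise conventions are given in Section 2. The main theorem of \cite{SV} is the following.

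\begin{thm}\label{main}
Let $\A(\chi)\ne0$ be a finite dimensional generalised eigenspace of $\D$. Up to isomorphism there is exactly one indecomposable projective $\g$-module $P$ such that $(P^*)^{\fk}\cong\A(\chi)$ as $Z(\g)$-modules. It is generated by a vector $\omega\in P^{\fk}$, and the isomorphism is given by the natural map
$$
\Psi:(P^*)^{\fk}\longrightarrow\A(\chi),\qquad \Psi(l)(t)=l(t\omega),\quad t\in T.
$$
The correspondence $\A(\chi)\mapsto P$ is a bijection from the set of such eigenspaces onto the set of projective covers of spherically typical irreducible modules.
\end{thm}

The proof in \cite{SV}, which is the only one we know of, compares the dimensions of the two sides. On the CMS side it uses the Harish-Chandra homomorphism for $\D$ and a theorem on the action of the integrals on quasi-invariants and their supports. On the other side it uses Kac flags and BGG reciprocity. It also needs a case by case description of the admissible weights with a given central character.

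Our proof needs none of these. It has three steps.

1) Zonal functions form an algebra, and every dominant monomial is the product of the leading monomials of two zonal functions of irreducible modules. It follows that a finite dimensional $\A(\chi)$ consists of zonal functions.

2) If $\A(\chi)\neq0$ is finite dimensional, then exactly one irreducible spherical module $L$ has central character $\chi$. This follows from the pigeonhole principle and one pass of odd reflections.

3) Let $P$ be the projective cover of $L$. For a module $M$ with generalised central character $\chi$, the evident inequality $\dim M^{\fk}\le[M:L]$ forces $M^{\fk}=\Hom_\g(P,M)$. So all zonal functions with character $\chi$ come from $P$.

Several ingredients are taken from \cite{SV}, and we prove them again in the form we need. They are the map $\Psi$, the recursive computation of radial parts, the use of leading terms, the restriction of Kac modules to $\fk$ and the resulting vector $\omega$, the coordinates $a_i,b_j$, the move producing infinitely many weights with one central character, and the idea of applying odd reflections. The highest weight argument in Lemma \ref{irr} is the classical Cartan--Helgason one; for its general super version see Alldridge and Schmittner \cite{AS}. The reflection rule in Section 4 is an instance of Sherman's singular reflections \cite{Sh1}. He also observed that the highest weights occurring in functions on a symmetric superspace form a monoid, and found injective hulls inside such function spaces \cite{Sh1,Sh2}. The central element in Lemma \ref{socle} is of the kind used by Kac \cite{Kac} and Gorelik \cite{Go}. That lemma serves only to prove uniqueness among {\it all} indecomposable projective modules, whereas the argument in \cite{SV} compares projective covers of spherical modules.

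In Section 2 we fix the notation and compute the radial parts. Sections 3, 4 and 5 carry out the three steps, and Section 6 contains an example. The results quoted without proof are standard facts about $\mathfrak{gl}(n,2m)$ and its even part, each stated where it is used.

\section{Deformed CMS integrals as radial parts}

Put $k=-\frac12$, and let $p(i)=0$ for $i\le n$ and $p(i)=1$ for $i>n$. Write $\partial_i=x_i\,\partial/\partial x_i$. Following \cite{SV}, define operators on rational functions of $x_1,\dots,x_{n+m}$ by $\partial_i^{(1)}=k^{p(i)}\partial_i$ and
\begin{equation}\label{rec}
\partial_i^{(s+1)}=\partial_i^{(1)}\partial_i^{(s)}-\sum_{j\ne i}k^{1-p(j)}\frac{x_i}{x_i-x_j}\bigl(\partial_i^{(s)}-\partial_j^{(s)}\bigr).
\end{equation}
The algebra $\D$ is generated by the operators $\mathcal L_s=\sum_i k^{-p(i)}\partial_i^{(s)}$, $s\ge1$. The algebra $\A$ consists of the $S_n\times S_m$-invariant Laurent polynomials $f$ such that $(\partial_i-k\partial_j)f$ vanishes on $x_i=x_j$ whenever $i\le n<j$. For a character $\chi$ of $\D$, the space $\A(\chi)$ consists of those $f\in\A$ which are killed by some power of $D-\chi(D)$ for each $D\in\D$.

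Let $E_{ij}$, $1\le i,j\le n+2m$, be the standard basis of $\g$. We use the usual grading $\g=\g_{-1}\oplus\g_0\oplus\g_1$ with $\g_0=\mathfrak{gl}(n)\oplus\mathfrak{gl}(2m)$. Group the odd indices into {\it pairs} $\{n+2j-1,n+2j\}$. For $i$ in the $j$-th pair let $i'$ be its partner and $\bar i=n+j$. For $i\le n$ let $i'=\bar i=i$.

Take the supersymmetric form for which the even basis vectors are orthonormal and the pairs span orthogonal symplectic planes. Then $\fk$ is the fixed subalgebra of the involution $\theta$ sending an operator to minus its superadjoint, and
$$
\theta(E_{ij})=\pm E_{j'i'},\qquad\theta(E_{ii})=-E_{i'i'},\qquad\theta(E_{ii'})=E_{ii'}\ \text{ for } i>n.
$$

By a {\it module} we mean a finite dimensional $\g$-module on which $\g_0$ integrates to $GL(n)\times GL(2m)$. To avoid distinguishing a module from its parity shift, we let $-1\in GL(2m)$ act as the parity operator. As in \cite{SV}, $M^{\fk}$ denotes the space of vectors killed by $\fk$ and fixed by $H=O(n)\times Sp(2m)$, and $Z(\g)$ acts on functionals by $(zl)(v)=l(zv)$. A module {\it belongs to} a character $\chi$ of $Z(\g)$ if all $z-\chi(z)$ act on it nilpotently. Every module is a direct sum of such modules.

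We shall often use the following consequence of the PBW theorem: if $\g$ is a sum of subalgebras $\mathfrak s_1+\dots+\mathfrak s_r$, then $U(\g)=U(\mathfrak s_1)\cdots U(\mathfrak s_r)$.

Define $E^{(1)}_{ij}=E_{ij}$ and $E^{(s+1)}_{ij}=\sum_r(-1)^{p(r)}E_{ir}E^{(s)}_{rj}$. It is well known that
\begin{equation}\label{comm}
[E_{ij},E^{(s)}_{qr}]=\delta_{jq}E^{(s)}_{ir}-(-1)^{(p(i)+p(j))(p(q)+p(r))}\delta_{ir}E^{(s)}_{qj}
\end{equation}
and that the Gelfand invariants $Z_s=\sum_iE^{(s)}_{ii}$ generate $Z(\g)$, see \cite{Ser1,LW}.

Let $T$ be the torus of diagonal matrices $t=\operatorname{diag}(t_i)$ with $t_i=t_{i'}$, and put $x_{\bar i}=t_i^2$. A {\it zonal function} of a module $M$ is a function on $T$ of the form
$$
\phi_{l,u}(t)=l(tu),\qquad u\in M^{\fk},\quad l\in(M^*)^{\fk}.
$$
Taking direct sums and tensor products, we see that the zonal functions of all modules form an algebra.

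\begin{proposition}\label{radial}
$1)$ The function $\phi=\phi_{l,u}$ lies in $\A$, and $\phi_{l,Z_su}=2^s\mathcal L_s\phi$.

$2)$ If $u$ generates $M$ and $\phi_{l,u}=0$, then $l=0$.
\end{proposition}

\begin{proof}
The sign changes of the $t_{i}$ and the permutations from $S_n\times S_m$ are realised by elements of $H$. Hence $\phi$ is a symmetric Laurent polynomial in $x$. For $v\in U(\g)$ let $\langle v\rangle$ be the function $t\mapsto l(tvu)$.

If $i>n$, then $E_{ii'}$ and $E_{ii}-E_{i'i'}$ lie in $\fk$ and commute with $T$. So $\langle E_{ii'}v\rangle=0$ and $\langle E_{ii}v\rangle=\langle E_{i'i'}v\rangle$. Therefore, for every $i$,
\begin{equation}\label{diag}
(-1)^{p(i)}\langle E_{ii}v\rangle=2k^{p(i)}\partial_{\bar i}\langle v\rangle .
\end{equation}
For $i>n$ we also get $\langle E^{(s)}_{ii}-E^{(s)}_{i'i'}\rangle=\langle[E_{ii'},E^{(s)}_{i'i}]\rangle=0$. Thus we can define
$$
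f^{(s)}_{\bar i}=2^{-s}(-1)^{p(i)}\langle E^{(s)}_{ii}\rangle .
$$
By (\ref{diag}), $f_i^{(1)}=\partial_i^{(1)}\phi$.

Now let $\bar i\ne\bar j$ and $F=E_{ij}+\theta(E_{ij})\in\fk$. The invariance of $l$ and of $u$ gives, respectively,
$$
\frac{t_j}{t_i}\langle E_{ij}v\rangle+\frac{t_i}{t_j}\langle\theta(E_{ij})v\rangle=0,\qquad\langle Fv\rangle=\langle[F,v]\rangle .
$$
Take $v=E^{(s)}_{ji}$, for which $[\theta(E_{ij}),v]=0$ by (\ref{comm}). Eliminating $\langle\theta(E_{ij})v\rangle$ we obtain
\begin{equation}\label{off}
\Bigl(1-\frac{x_{\bar j}}{x_{\bar i}}\Bigr)\langle E_{ij}E^{(s)}_{ji}\rangle=2^s(-1)^{p(i)}\bigl(f^{(s)}_{\bar i}-f^{(s)}_{\bar j}\bigr).
\end{equation}
For $s=1$ this proves the quasi-invariance of $\phi$. Substituting (\ref{diag}) and (\ref{off}) in the definition of $E^{(s+1)}_{ii}$, we find
$$
f^{(s+1)}_{\bar i}=\partial^{(1)}_{\bar i}f^{(s)}_{\bar i}+\frac12\sum_{j:\ \bar j\ne\bar i}(-1)^{p(j)}\frac{x_{\bar i}}{x_{\bar i}-x_{\bar j}}\bigl(f^{(s)}_{\bar i}-f^{(s)}_{\bar j}\bigr).
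$$
Each value $\bar j>n$ occurs twice in the sum, so this is the recursion (\ref{rec}). Hence $f_i^{(s)}=\partial_i^{(s)}\phi$ and $\langle Z_s\rangle=2^s\mathcal L_s\phi$.

For the second part fix $t$ with distinct $x_1,\dots,x_{n+m}$. If $\bar i\ne\bar j$, then $E_{ij}$ is a linear combination of $F$ and $t^{-1}Ft$. So $\g=t^{-1}\fk t+\mathfrak a+\fk$, where $\mathfrak a=\operatorname{Lie}T$. By PBW, $l(t\,U(\g)u)=l(t\,U(\mathfrak a)u)$. The right hand side consists of derivatives of $\phi$ at $t$, so it vanishes. Thus $l(M)=0$.
\end{proof}

\section{Spherical modules and leading terms}

An integral weight $\lambda=\sum\lambda_i\varepsilon_i$ is {\it admissible} if it is trivial on the diagonal matrices in $H$. This means that $\lambda_i$ is even for $i\le n$ and $\lambda_i=\lambda_{i'}$ for $i>n$. Let $X^+$ be the set of dominant admissible weights.

The map $\lambda\mapsto t^\lambda$ identifies admissible weights with Laurent monomials in $x$. We order the monomials lexicographically, and say that $f$ has {\it leading exponent} $\lambda$ if $t^\lambda$ is its greatest monomial. For $f\in\A$ the leading exponent lies in $X^+$, by symmetry.

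Each ordering of the indices $1,\dots,n+2m$ defines a Borel subalgebra. Call an ordering {\it paired} if the two members of each pair are neighbours. We write $L(\lambda)$ for the irreducible module with highest weight $\lambda$ in the standard ordering, and $\chi_\lambda$ for its central character.

\begin{lemma}\label{irr}
Let $L=L(\lambda)$. Then $\dim L^{\fk}=\dim(L^*)^{\fk}\le1$. If $L$ is spherical, then its highest weight in every paired ordering is admissible, and $L$ has a zonal function with leading exponent $\lambda$.
\end{lemma}

\begin{proof}
Let $\mathfrak b$ be the Borel subalgebra of a paired ordering and $v$ the corresponding highest vector. For $\bar i\ne\bar j$ one of $E_{ij}$, $\theta(E_{ij})$ lies in $\mathfrak b$. Hence $\g=\fk+\mathfrak b$ and $L=\C v+\fk L$. So a non-zero $l\in(L^*)^{\fk}$ has $l(v)\ne0$. It follows that $l$ is unique up to a factor, and that its existence forces the weight of $v$ to be admissible.

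On weights $\theta$ acts as minus the permutation $i\mapsto i'$. So the twist $L^\theta$ has the same character as $L^*$, and these irreducible modules are isomorphic. Thus $\dim L^{\fk}=\dim(L^*)^{\fk}$.

Now let $L$ be spherical and take the standard ordering. The first paragraph, applied to $L^*$ and the reversed ordering, shows that a non-zero $u\in L^{\fk}$ has a non-zero component along $v$. For $i>n$ we have $E_{i'i}v=0$ because $\lambda_i=\lambda_{i'}$. All other negative root vectors strictly lower the $T$-weight. Hence $\C v$ is the whole $T$-weight space of greatest weight, and $\phi_{l,u}$ has leading exponent $\lambda$.
\end{proof}

Since taking invariants is left exact, for any module $M$ we get
\begin{equation}\label{bound}
\dim M^{\fk}\le\text{the number of spherical composition factors of }M.
\end{equation}

Let $L_0(\lambda)$ be the irreducible $\g_0$-module with dominant integral highest weight $\lambda$, and let $K(\lambda)=U(\g)\otimes_{U(\g_0+\g_1)}L_0(\lambda)$ be the Kac module. It has central character $\chi_\lambda$ and a unique irreducible quotient $L(\lambda)$, which occurs in it once. By the classical Cartan--Helgason theorem \cite[Chapter 12]{GW}, $\dim L_0(\lambda)^H$ is $1$ for $\lambda\in X^+$ and $0$ otherwise.

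\begin{lemma}\label{kac}
Every surjection $M\to K(\lambda)$ splits over $(\fk,H)$. The dimension of $K(\lambda)^{\fk}$ is $1$ for $\lambda\in X^+$ and $0$ otherwise.
\end{lemma}

\begin{proof}
Since $\theta$ interchanges $\g_1$ and $\g_{-1}$, the odd part of $\fk$ is a complement to $\g_0+\g_1$. By PBW, $K(\lambda)=U(\fk)\otimes_{U(\fk\cap\g_0)}L_0(\lambda)$. Therefore
$$
\Hom_{\fk,H}(K(\lambda),M)=\Hom_H(L_0(\lambda),M).
$$
As $H$ is reductive, the first claim follows.

The multiplication pairing into $\Lambda^{\rm top}\g_{-1}$ is perfect, so $K(\lambda)^*$ is the Kac module induced from $(\Lambda^{\rm top}\g_{-1}\otimes L_0(\lambda))^*$. The group $H$ acts trivially on $\Lambda^{\rm top}\g_{-1}$. The formula above now gives $K(\lambda)^{\fk}=\Hom_{\fk,H}(K(\lambda)^*,\C)\cong L_0(\lambda)^H$.
\end{proof}

For a character $\chi$ of $Z(\g)$ put $X^+(\chi)=\{\lambda\in X^+:\chi_\lambda=\chi\}$. We call these sets {\it classes}, and we call $\lambda$ spherical if $L(\lambda)$ is. By Lemma \ref{kac} and (\ref{bound}), $K(\lambda)$ has a spherical composition factor for every $\lambda\in X^+$. Together with Lemma \ref{irr} this gives

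\begin{corollary}\label{exist}
Every non-empty class contains a spherical weight.
\end{corollary}

To describe the classes put
$$
a_i=\lambda_i+1-i\quad(1\le i\le n),\qquad b_j=2j-n-\lambda_{n+2j}\quad(1\le j\le m).
$$
This identifies $X^+$ with the pairs of integer sequences such that
$$
a_1>\dots>a_n,\qquad a_i\equiv i-1\pmod 2,\qquad b_{j+1}\ge b_j+2.
$$
We call the disjoint sets $\{b_j-1,b_j\}$ the {\it dominoes} of $\lambda$. Up to a common shift, the $a_i$ and the points of the dominoes are the numbers $(\lambda+\rho,\varepsilon_r)$. The Harish-Chandra image of $Z(\g)$ is generated by the supersymmetric power sums of these numbers \cite{Ser1}, \cite[Chapter 2]{CW}. In other words, $\lambda$ and $\mu$ lie in one class if and only if $R_\lambda=R_\mu$, where
$$
R_\lambda(\zeta)=\frac{\prod_i(\zeta-a_i)}{\prod_j(\zeta-b_j)(\zeta-b_j+1)} .
$$

\begin{proposition}\label{product}
Every $\lambda\in X^+$ is the leading exponent of a zonal function of a module belonging to $\chi_\lambda$.
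\end{proposition}

\begin{proof}
Suppose that no $a_i$ lies in a domino. Then there is no cancellation in $R_\lambda$, so the weight is alone in its class and is spherical by Corollary \ref{exist}.

Now let $\lambda$ be arbitrary and $\varpi=\varepsilon_1+\dots+\varepsilon_n$. For large even $N$ the previous remark applies to both $\lambda+N\varpi$ and $-N\varpi$. Multiplying the zonal functions given by Lemma \ref{irr}, we get a zonal function $\phi_{l,u}$ of
$$
M=L(\lambda+N\varpi)\otimes L(-N\varpi)
$$
with leading exponent $\lambda$. The $T$-weight space of greatest weight in $M$ is spanned by the product of the highest vectors, on which $Z(\g)$ acts by $\chi_\lambda$. So the leading term is unchanged when we replace $u$ by its component in the summand of $M$ belonging to $\chi_\lambda$.
\end{proof}

In particular, there are $n+m$ zonal functions with linearly independent leading exponents. They are algebraically independent, so they are local coordinates at a generic point. A differential operator killing all zonal functions kills all polynomials in these coordinates, and is therefore zero. By Proposition \ref{radial}, every relation among the $Z_s$ then holds for the $2^s\mathcal L_s$. We obtain a surjective homomorphism
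$$
\psi:Z(\g)\to\D,\qquad\psi(Z_s)=2^s\mathcal L_s,\qquad\psi(z)\phi_{l,u}=\phi_{l,zu}.
$$
Through $\psi$ we let $Z(\g)$ act on functions and regard characters of $\D$ as characters of $Z(\g)$. For the remaining characters of $Z(\g)$ we put $\A(\chi)=0$. Let $\mathcal Z(\chi)$ be the space of zonal functions of modules belonging to $\chi$. Clearly $\mathcal Z(\chi)\subset\A(\chi)$.

\begin{proposition}\label{lead}
Both $\mathcal Z(\chi)$ and $\A(\chi)$ have dimension $|X^+(\chi)|$. In particular, they coincide if this number is finite.
\end{proposition}

\begin{proof}
The dimension of a space of Laurent polynomials is the number of its leading exponents. By Proposition \ref{product}, it suffices to show that the leading exponent $\lambda$ of any non-zero $f\in\A(\chi)$ satisfies $\chi_\lambda=\chi$.

Define the greatest monomial of a fraction as the ratio of those of its numerator and denominator. Neither $\partial_i$ nor multiplication by $x_i/(x_i-x_j)$ increases it. So there is a character $c_\lambda$ of $\D$ such that
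$$
D(t^\lambda+\cdots)=c_\lambda(D)\,t^\lambda+\cdots,\qquad D\in\D,
$$
where the dots stand for arbitrary lower terms. Applying this to $f$ gives $c_\lambda=\chi$. Applying it to the function from Proposition \ref{product} gives $c_\lambda=\chi_\lambda$.
\end{proof}

\section{Spherical typicality}

Consider the following condition on $\lambda\in X^+$, introduced in \cite{SV}:
\begin{equation}\label{star}
a_i\ne b_j\quad\text{for all }i,j.
\end{equation}

\begin{lemma}\label{pigeon}
If $\lambda$ satisfies {\rm(\ref{star})}, then its class is finite and contains no other weight satisfying {\rm(\ref{star})}.
\end{lemma}

\begin{proof}
Each $b_j$ is a pole of $R_\lambda$. So if $R_{\tilde\lambda}=R_\lambda$, the $m$ dominoes of $\tilde\lambda$ cover $b_1,\dots,b_m$. No domino contains two of these points, hence $\tilde b_j\in\{b_j,b_j+1\}$ for all $j$. If $\tilde\lambda$ also satisfies (\ref{star}), then $\tilde b_j=b_j$ by symmetry. It remains to note that $R_{\lambda}$ and the $\tilde b_j$ determine $\tilde\lambda$.
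\end{proof}

We now recall the rule of odd reflections \cite{PS}, \cite[Chapter 1]{CW}. Let $\nu$ be the highest weight of an irreducible module for an ordering in which $i\le n$ stands immediately before $r>n$. After $i$ and $r$ are interchanged, the highest weight is $\nu$ if $\nu_i+\nu_r=0$, and $\nu-\varepsilon_i+\varepsilon_r$ otherwise.

\begin{lemma}\label{reflect}
A spherical weight $\lambda$ whose class is finite satisfies {\rm(\ref{star})}.
\end{lemma}

\begin{proof}
First we show that no integer segment $[a_i,a_{i-1}]$ is a union of dominoes. If it were, we could delete $a_i$ and $a_{i-1}$, and tile $[a_i+1,a_{i-1}-1]$ with one domino fewer. We could then add the new entries $e,e-1$ to the sequence $a$, together with the domino $\{e-1,e\}$. For every sufficiently negative $e\equiv n\pmod 2$ this gives an element of $X^+$ with the same function $R_\lambda$, contrary to finiteness.

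Consider the paired orderings obtained by shuffling $1,\dots,n$ with the $m$ pairs. Let $\nu$ be the highest weight of $L(\lambda)$ in such an ordering; it is admissible by Lemma \ref{irr}. Give the index $i\le n$ and the $j$-th pair the labels
\begin{align*}
\alpha_i&=\nu_i+1-i+2\,\#\{\text{pairs before }i\},\\
\beta_j&=2j-n-\nu_{n+2j}+\#\{\text{even indices after the $j$-th pair}\}.
\end{align*}
In the standard ordering these are $a_i$ and $b_j$. If $i$ stands immediately before the $j$-th pair, then $\nu_i+\nu_{n+2j}=\alpha_i-\beta_j+1$. Moving $i$ past this pair by two odd reflections, we find three cases.
\begin{itemize}
\item If $\alpha_i=\beta_j$, only the first reflection changes $\nu$. The result is not admissible, so this case cannot occur.
\item If $\alpha_i=\beta_j-1$, then $\nu$ does not change. So $\alpha_i$ grows by $2$ and $\beta_j$ by $1$.
\item Otherwise both reflections change $\nu$, and all labels stay the same.
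\end{itemize}

Starting from the standard ordering, move $n$ past all the pairs, then $n-1$, and so on. We show by descending induction that, when $i$ starts to move, all the labels of pairs changed so far are less than $a_i$. This is trivial for $i=n$.

Assume it for $i$. Then the pairs with $b_j<a_i$ still have labels less than $a_i$, and $i$ passes them without effect. The other pairs still have their original labels. By the first case, none of these labels equals $a_i$, which proves (\ref{star}) for this $i$.

Let $r\ge0$ be maximal such that $a_i+1,a_i+3,\dots,a_i+2r-1$ all occur among the $b_j$. The index $i$ raises each of these $r$ labels by one, and its own label becomes $a_i+2r$. The remaining labels exceed $a_i+2r+1$ and do not change. So all changed labels of pairs are now at most $a_i+2r$. Finally, if $i>1$ then $a_{i-1}>a_i+2r$. Indeed, $a_{i-1}-a_i$ is odd, so otherwise $[a_i,a_{i-1}]$ would be a union of dominoes. This completes the induction.
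\end{proof}

Combining the two lemmas with Corollary \ref{exist}, we obtain

\begin{proposition}\label{one}
A finite non-empty class contains exactly one spherical weight, namely its unique element satisfying {\rm(\ref{star})}.
\end{proposition}

\section{Proof of the main theorem}

Modules induced from $\g_0$ are projective, so every irreducible module $L$ has a projective cover $P$ (see \cite{Zou}). It has a unique maximal submodule, it belongs to the central character of $L$, and $\dim\Hom_\g(P,M)=[M:L]$ for all $M$.

\begin{proposition}\label{rep}
Let $L=L(\lambda)$ be spherically typical, with central character $\chi$ and projective cover $P$. Then $P$ is generated by a vector $\omega\in P^{\fk}$, and for every module $M$ belonging to $\chi$ the map
\begin{equation}\label{ev}
\Hom_\g(P,M)\longrightarrow M^{\fk},\qquad h\mapsto h(\omega),
\end{equation}
is bijective. The map $\Psi(l)=\phi_{l,\omega}$ is an isomorphism of $Z(\g)$-modules $(P^*)^{\fk}\to\mathcal Z(\chi)$.
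\end{proposition}

\begin{proof}
For modules belonging to $\chi$ the inequality (\ref{bound}) reads
$$
\dim M^{\fk}\le[M:L].
$$
So the kernel of $K(\lambda)\to L$ has no invariants, and the invariant vector of $K(\lambda)$ has non-zero image in $L$. The map $P\to L$ lifts to a surjection $P\to K(\lambda)$. By Lemma \ref{kac} our vector lifts to some $\omega\in P^{\fk}$. Its image in $L$ is non-zero, so it generates $P$. Hence (\ref{ev}) is injective, and by the same inequality it is bijective.

The map $\Psi$ is $Z(\g)$-linear and injective by Proposition \ref{radial}. If $\phi_{l,u}$ is a zonal function of a module belonging to $\chi$, write $u=h(\omega)$. Then $\phi_{l,u}=\Psi(l\circ h)$, so $\Psi$ is surjective.
\end{proof}

By (\ref{ev}) the pair $(P,\omega)$ represents the functor $M\mapsto M^{\fk}$ on modules belonging to $\chi$. So it is determined up to a unique isomorphism, and in this sense $\Psi$ is canonical.

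\begin{proof}[Proof of Theorem \ref{main}: existence and bijection]
Let $\A(\chi)$ be non-zero and finite dimensional. By Proposition \ref{lead} the class $X^+(\chi)$ is finite and non-empty, and $\A(\chi)=\mathcal Z(\chi)$. By Proposition \ref{one} there is exactly one irreducible spherical module $L$ with central character $\chi$. Thus $L$ is spherically typical, and Proposition \ref{rep} provides $P$ and $\Psi$.

Conversely, let $L$ be spherically typical with central character $\chi$. Then $\mathcal Z(\chi)$ is non-zero by Lemma \ref{irr} and finite dimensional by Proposition \ref{rep}. By Proposition \ref{lead} so is $\A(\chi)$. The two constructions are inverse to each other.
\end{proof}

It is already clear that $P$ is unique among the projective covers of spherical modules. To exclude all other indecomposable projective modules we need one more fact.

\begin{lemma}\label{socle}
In the setting of Proposition \ref{rep}, $P$ is the injective hull of $L$, and there is $z\in Z(\g)$ such that $zP$ is the socle of $P$.
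\end{lemma}

\begin{proof}
Since $\g_0$ acts trivially on the top exterior power of the odd part of $\g$, the modules induced and coinduced from a $\g_0$-module $V$ are isomorphic \cite{BF}. Hence $P$ is the injective hull of some irreducible $L'$. Counting the summands $P$ in the induced and coinduced modules gives $\dim\Hom_{\g_0}(V,L)=\dim\Hom_{\g_0}(L',V)$ for all $V$. So $L'\cong L$.

Grade $P$ by the eigenvalues of $I=E_{11}+\dots+E_{nn}$, and let $W$ be the top component. Let $E_\pm$ span $\Lambda^d\g_{\pm1}$, where $d=2nm$. As a summand of an induced module, $P$ is free over each of the algebras $\Lambda\g_{\pm1}$. Therefore $W\subset E_+P$, and $W$ freely generates over $\Lambda\g_{-1}$ a $\g$-submodule $Q$, which is a direct sum of Kac modules. The socle of $P$ is irreducible, so there is only one summand. By (\ref{ev}) and Lemma \ref{kac}, $[Q:L]=\dim Q^{\fk}\le1$.

Choose a polynomial $q$ such that $q(I)$ projects $P$ onto $W$, and put
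$$
z=\ad(E_-)\ad(E_+)\,q(I).
$$
This element is central. Indeed, under the adjoint action $\ad(E_+)q(I)$ is the image of the generator of the Kac module induced from $\Lambda^d\g_1$. That module is $K(0)^*$, and in it $E_-$ takes the generator to a $\g$-invariant vector.

On expansion, $z$ is the sum of $\pm E_-q(I)E_+$ and terms $\xi\,q(I)\,\eta$ in which $\eta$ has degree less than $d$. So $zP\subset Q$. On the component lying $d$ steps below $W$, the element $z$ acts as $\pm E_-E_+$, which is non-zero. Thus $zP$ maps onto $L$, contains the socle $L$, and has $L$ as a composition factor at most once. Hence $zP$ is the socle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: uniqueness]
Let $P'$ be an indecomposable projective module with $(P'^*)^{\fk}\cong(P^*)^{\fk}$ over $Z(\g)$. Then $P'$ belongs to $\chi$. By Lemma \ref{irr} the module $L^*$ is spherically typical, and by Lemma \ref{socle} its projective cover is $P^*$. So Proposition \ref{rep} gives a generator $l_0\in(P^*)^{\fk}$ of $P^*$ such that every element of $(P'^*)^{\fk}$ has the form $l_0\circ h$ with $h:P'\to P$.

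A generator of $P^*$ does not vanish on the submodule $zP$. Hence $z$ acts non-trivially on $(P^*)^{\fk}$, and so on $(P'^*)^{\fk}$. Thus $z\circ h\ne0$ for some $h$. But $zP$ is irreducible, so the kernel of $z$ is the maximal submodule of $P$. Therefore $h$ is surjective. It splits, and $P'\cong P$.
\end{proof}

We also recover the explicit description of these modules given in \cite{SV}.

\begin{corollary}
The module $L(\lambda)$ is spherically typical if and only if $\lambda\in X^+$ and {\rm(\ref{star})} holds.
\end{corollary}

\begin{proof}
We have seen that a spherically typical weight has finite class. By Lemma \ref{pigeon} so does a weight satisfying (\ref{star}). Now apply Proposition \ref{one}.
\end{proof}

\section{The pair $(\mathfrak{gl}(1,2),\mathfrak{osp}(1,2))$}

Let $n=m=1$, and write $x,y$ for $x_1,x_2$. The class of the zero weight has $R_\lambda=1/(\zeta-1)$ and two elements: the weight $0$, with $(a,b)=(0,1)$, and the weight $(2,-1,-1)$, with $(a,b)=(2,2)$. The second violates (\ref{star}), so it is not spherical.

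However, it is the sum of the spherical weights $(2,0,0)$ and $(0,-1,-1)$. Up to factors, their zonal functions are $x-2y$ and $x^{-1}-2y^{-1}$. The product
$$
f=5-2\Bigl(\frac xy+\frac yx\Bigr)
$$
has leading exponent $(2,-1,-1)$ and satisfies $\mathcal L_2f=2$. The functions $1$ and $f$ span the Jordan block attached to the projective cover of the trivial module, in agreement with \cite[Section 8]{SV}.

\section{Concluding remarks}

Let $L$ be spherically typical with central character $\chi$. By (\ref{ev}) and Lemma \ref{kac}, the multiplicity $[K(\mu):L]$ is $1$ for $\mu\in X^+(\chi)$ and $0$ otherwise. By BGG reciprocity \cite{Zou} this is the description of the Kac flag of $P$ found in \cite{SV}. Here it is a consequence of the proof and is not used in it. The formula of \cite{SV} for the size of a finite class is not needed for Theorem \ref{main}, and we have not reproved it.

One may prefer to let $Z(\g)$ act on $P^*$ through the contragredient $\g$-module structure. The isomorphisms $L^\theta\cong L^*$ show that $\theta$ agrees with the antipode on $Z(\g)$. So the theorem remains true in that convention, with $P$ replaced by $P^\theta$, the projective cover of the spherically typical module $L^*$.

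\end{document}
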